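\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\I}{\mathcal I}
\newcommand{\U}{\mathcal U}
\newcommand{\D}{\mathcal D}
\newcommand{\crit}{\mathbf{crit}}
\newcommand{\EXP}{\mathsf{EXP}}
\newcommand{\PEXP}{\oplus\mathsf{EXP}}
\renewcommand{\arraystretch}{1.25}

\title{Enumerating inversion sequences avoiding any set of patterns of length 3, and a dichotomy for longer patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Testart completed the polynomial-time enumeration of inversion sequences avoiding one or two patterns of length 3. We extend this to all 8192 sets of patterns of length 3. We also give a polynomial-time algorithm for every finite set of patterns, of arbitrary lengths, in which some member is contained in one of 0021, 0132, 0213, 0231, 0312. Unless $\EXP=\PEXP$, this list is complete: every other pattern belongs to a finite set for which there is no such algorithm.
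\end{abstract}

\section{Introduction}

\subsection{Basic definitions}

A \emph{word} is a finite sequence of nonnegative integers. A word $\sigma=(\sigma_1,\dots,\sigma_n)$ is an \emph{inversion sequence} if $\sigma_i<i$ for every $i$. A \emph{pattern} is a nonempty word whose letters form an initial segment of $\{0,1,2,\dots\}$. It is a \emph{permutation} if no letter is repeated. A word \emph{contains} a pattern $\rho$ if one of its subsequences is order-isomorphic to $\rho$, and \emph{avoids} $\rho$ otherwise. We write $\I(P)$ for the set of inversion sequences avoiding every pattern of a set $P$, and $\I_n(P)$ for those of length $n$.

\subsection{Context and summary of results}

Following \cite{Tes25}, we regard the enumeration of $\I(P)$ as solved when $|\I_n(P)|$ can be computed in time polynomial in $n$. Most single patterns of length 3 were solved in \cite{MS15,CMSW16}, and many pairs in \cite{YL20,KMY24}. Testart \cite{Tes25} solved the pattern 010 and the last 23 pairs.

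Larger sets have been treated class by class. Triples and quadruples were studied in \cite{CJM23,CM23a}, with further cases in \cite{MMZ26}. Britt and Beaton \cite{BB26} completed the 98 classes defined by triples of relations, and note that open cases remain among triples of patterns. Some classes involving patterns of length 4 are solved in \cite{CM23b,MY23}. Our first result covers all sets of patterns of length 3.

\begin{thm}\label{A}
For every set $P$ of patterns of length 3, $|\I_n(P)|$ can be computed with $O(n^9)$ arithmetic operations.
\end{thm}

Call a pattern \emph{tame} if it is contained in one of
$$0021,\qquad 0132,\qquad 0213,\qquad 0231,\qquad 0312.$$
The tame patterns of length 3 are 001, 012, 021, 102, 120 and 201. One tame pattern is enough for a solution, whatever the other patterns are.

\begin{thm}\label{B}
If a finite set $P$ of patterns has a tame member, then $|\I_n(P)|$ can be computed with $O(n^9)$ arithmetic operations. Only the implied constant depends on $P$.
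\end{thm}

The integers involved have $O(n\log n)$ bits, so both algorithms run in polynomial time. Theorem \ref{B} has a converse. Recall that $\EXP$ is the class of languages decidable in time $2^{\mathrm{poly}}$. A language is in $\PEXP$ if it consists of the inputs on which some nondeterministic machine running in time $2^{\mathrm{poly}}$ has an odd number of accepting computations.

\begin{thm}\label{C}
Assume $\EXP\neq\PEXP$. Every pattern which is not tame belongs to a finite set $P$ such that $|\I_n(P)|$ cannot be computed in time polynomial in $n$.
\end{thm}

Some complexity assumption is needed, since $\mathsf{FP}=\#\mathsf P$ would solve every finite set. Ours is the one under which Garrabrant and Pak \cite{GP15} found a finitely based permutation class that is hard to count. We use their theorem for most patterns with repeated letters, but the other patterns need a new construction. For instance, Theorem \ref{C} applies to 210, whereas finitely based proper subclasses of the 321-avoiding permutations all have rational generating functions \cite{ABRV19}.

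Section \ref{secTame} proves Theorem \ref{B}. This reduces Theorem \ref{A} to the subsets of
$$R=\{000,010,011,100,101,110,210\},$$
which we treat in Sections \ref{secMax} and \ref{secSplit} by uniform versions of two constructions of \cite{Tes25}. Section \ref{secHard} encodes computations in words, and Section \ref{secDich} deduces Theorem \ref{C}.

\subsection{Notation and preliminaries}

We write $[a,b]$ for an interval of integers, $\alpha\cdot\beta$ for a concatenation, and $v^r$ for $r$ repetitions of the letter $v$. The entries of value $v$ are the \emph{copies} of $v$, and are numbered from left to right. A \emph{factor} is a subsequence of adjacent entries, and a \emph{run} is a maximal constant factor. A \emph{record} is an entry greater than all entries to its left. A word is an inversion sequence if and only if each record is less than its position.

\section{Splitting at an extremal entry}\label{secTame}

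\subsection{Method}

Every nonempty inversion sequence can be written uniquely as
\begin{equation}\label{eqPrefix}
\sigma=(0,1,\dots,k-1)\cdot w,
\end{equation}
where $k\geqslant1$ and $w$ does not begin with $k$. If $w$ is nonempty, then $w_1<k$.

\begin{lem}\label{lemCore}
If $\sigma$ avoids 0132, 0213, 0231 or 0312, then the nonzero entries of $w$ avoid 021, 102, 120 or 201 respectively. If $\sigma$ avoids 0021, then $w$ avoids 021.
\end{lem}
\begin{proof}
The first claim holds because $\sigma_1=0$. For the second, let $(x,y,z)$ be an occurrence of 021 in $w$, and let $x'=\min(x,w_1)<k$. The letter $x'$ appears in the prefix, and again in $w$ before $y$. So $(x',x',y,z)$ is an occurrence of 0021.
\end{proof}

Fix $\pi\in\{120,021,102,201\}$. A factorization $u=u'\cdot x\cdot u''$, where $x$ is a nonzero letter, is \emph{admissible} if the three conditions in row $\pi$ below hold. Here $y$ and $z$ range over the nonzero letters of $u'$ and $u''$ respectively.
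\begin{center}
\begin{tabular}{|c|ccc|l|}
\hline
$\pi$ & \multicolumn{3}{c|}{Conditions} & Among nonzero entries, $x$ is the\\
\hline
120 & $y<x$ & $z\leqslant x$ & $y\leqslant z$ & first maximum\\
021 & $y\leqslant x$ & $z<x$ & $z\leqslant y$ & last maximum\\
102 & $y>x$ & $z\geqslant x$ & $z\leqslant y$ & first minimum\\
201 & $y\geqslant x$ & $z>x$ & $y\leqslant z$ & last minimum\\
\hline
\end{tabular}
\end{center}
The first two conditions say that $x$ is the entry named in the last column, so a word has at most one admissible factorization. If they hold and the third fails, then $(y,x,z)$ is an occurrence of $\pi$. Factorizations of this kind appear in \cite{MS15,Tes25}.

Let $\U_\pi$ be the smallest set which contains the words $0^r$ for $r\geqslant0$, and contains every admissible $u'\cdot x\cdot u''$ with $u',u''\in\U_\pi$. By induction, $\U_\pi$ contains every word whose nonzero entries avoid $\pi$.

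\subsection{Sets with a tame pattern}

We follow the other patterns through this decomposition using a bounded amount of information. This is a standard device; compare the query-complete sets of \cite{BHV08}.

Let $K$ be the greatest length of a pattern in $P$, and let $\langle t\rangle=\max(-K-1,\min(K+1,t))$. We call $\langle y-z\rangle$ a \emph{capped difference}. If $s$ and $t$ are both nonnegative or both nonpositive, then $\langle s+t\rangle=\langle\langle s\rangle+\langle t\rangle\rangle$.

Fix $k\geqslant 1$. For a word $u$, let $a$ and $b$ be its least and greatest nonzero letters, with $a=b=0$ if there are none. The \emph{trace} of a subsequence $(v_1,\dots,v_h)$ of $u$ is the matrix of capped differences of $(0,k,a,b,v_1,\dots,v_h)$. The \emph{type} of $u$ is the set of traces of its subsequences of length $h\in[0,K]$. The number of types is bounded in terms of $K$.

\begin{lem}\label{lemTypes}
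\begin{enumerate}
\item The type of $w$ determines whether $(0,\dots,k-1)\cdot w$ avoids $P$.
\item Let $u=u'\cdot x\cdot u''$ be admissible, and define $a',b',a'',b''$ from $u'$ and $u''$ as above. The type of $u$ is determined by the types of $u'$ and $u''$ and the capped differences of $(0,k,x,a',b',a'',b'')$.
\end{enumerate}
\end{lem}
\begin{proof}
An occurrence of a pattern of $P$ consists of at most $K$ increasing letters of $[0,k-1]$, followed by a subsequence $v$ of $w$. The trace of $v$ gives the relative order of its letters, and tells which are less than $k$. It also gives, up to the threshold $K$, the number of elements of $[0,k-1]$ below, between and above those letters. This proves the first claim.

For the second, a subsequence of $u$ consists of a subsequence $v'$ of $u'$, possibly $x$, and a subsequence $v''$ of $u''$. We show that its trace is determined by the traces of $v'$ and $v''$ and the given capped differences.

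The numbers $a$ and $b$ are among $x,a',b',a'',b''$, and the capped differences tell us which they are. A trace identifies the letters equal to zero, and these behave like the marker $0$. By symmetry, it remains to compare a nonzero letter $y$ of $v'$ with $x$, $a$, $b$, and a nonzero letter $z$ of $v''$.

Each $t\in\{x,a,b\}$ satisfies $t\geqslant b'$ or $t\leqslant a'$. Accordingly, $t-y=(t-b')+(b'-y)$ or $y-t=(y-a')+(a'-t)$ is a sum of nonnegative terms whose capped values are known. By admissibility, $b'\leqslant a''$ or $b''\leqslant a'$. In the first case, $z-y=(z-a'')+(a''-b')+(b'-y)$ is again such a sum. The second case is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{lemCore}, we can choose $\pi$ so that $w\in\U_\pi$ in \eqref{eqPrefix} for every nonempty $\sigma\in\I(P)$. Fix $k\in[1,n]$. For each interval $[i,j]\subseteq[k+1,n]$, consider the words $(u_i,\dots,u_j)\in\U_\pi$ such that $u_p<p$ for all $p$. We count them according to $a$, $b$, their type, and whether they begin with $k$.

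Apart from the word of zeros, each arises exactly once from a position $p\in[i,j]$, a letter $x\in[1,p-1]$, and two such words on $[i,p-1]$ and $[p+1,j]$ forming an admissible factorization. Admissibility depends only on $x,a',b',a'',b''$, and by Lemma \ref{lemTypes} the new type can be read from a fixed finite table. Running over $i,p,j,x,a',b',a'',b''$ takes $O(n^8)$ operations.

Finally, we add up the counts of the words on $[k+1,n]$ which do not begin with $k$ and whose type shows that \eqref{eqPrefix} avoids $P$. Summing over $k$ gives $|\I_n(P)|$.
\end{proof}

\section{Removing the last maximum}\label{secMax}

\subsection{Method}

In this section $P\subseteq R\setminus\{010\}$. Deleting the last maximum from a sequence of $\I(P)$ leaves a sequence of $\I(P)$. As in \cite[Section 3]{Tes25}, this arranges the nonempty sequences of $\I(P)$ in a tree, rooted at $(0)$.

Let $Q\subseteq\{00,10\}$ contain $00$ exactly when $100\in P$, and $10$ exactly when $210\in P$. We label $\sigma$ by $(n,m,t,g,r)$, where
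\begin{itemize}
\item $n$ is the length and $m$ the maximum,
\item $t$ is the length of the longest suffix avoiding $Q$,
\item $g$ is the number of entries after the last maximum,
\item $r=1$ if $m$ has one copy, and $r=2$ otherwise.
\end{itemize}

\subsection{Sets without 010}

\begin{prop}\label{propMax}
The root is labelled $(1,0,1,0,1)$. A node labelled $(n,m,t,g,r)$ has the following children.
\begin{enumerate}
\item One child $(n+1,m',t',h,1)$ for each $h\in[0,t]$ and $m'\in[m+1,n-h]$. Here $t'=h$ if $210\in P$ and $h>0$, and $t'=t+1$ otherwise.
\item One child $(n+1,m,t',h,2)$ for each $h\in[0,g]$ such that
$$000\in P\Rightarrow r=1,\quad 011\in P\Rightarrow m=0,\quad 101\in P\Rightarrow h=g,\quad 110\in P\Rightarrow h=0.$$
Here $t'=h$ if $210\in P$ and $h>0$. Otherwise, $t'=g+1$ if $100\in P$, and $t'=t+1$ if $100\notin P$.
\end{enumerate}
\end{prop}
\begin{proof}
Insert a new last maximum $m'$ with $h$ entries to its right. In any new occurrence of a pattern, this entry plays the largest letter.

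Suppose $m'>m$. The result is an inversion sequence exactly when $m'\leqslant n-h$. The only patterns of $R\setminus\{010\}$ with a unique maximum are 100 and 210. So $P$ is still avoided exactly when the last $h$ entries avoid $Q$, that is, when $h\leqslant t$.

Suppose $m'=m$, so $h\leqslant g$. The result is an inversion sequence. It has no new forbidden occurrence of 100 or 210, since an earlier copy of $m$ could replace the new one. The four implications exclude exactly the new occurrences of 000, 011, 101 and 110. For 011 we use $\sigma_1=0$.

It remains to check $t'$. If $10\in Q$ and $h>0$, the longest suffix avoiding $Q$ starts just after the new entry. Otherwise, if $00\in Q$ and $m'=m$, it starts just after the previous copy of $m$. In the remaining cases it consists of the old suffix and the new entry.
\end{proof}

The first $n$ levels have $O(n^4)$ labels, each with $O(n^2)$ children. Hence $|\I_n(P)|$ can be computed with $O(n^6)$ operations.

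\section{Splitting at the first maximum}\label{secSplit}

\subsection{Method}

In this section $010\in P\subseteq R$. We use the forbidden values of \cite[Section 4]{Tes25}, in complementary form.

A letter of a word $\alpha$ is \emph{critical} if $110\in P$ and it is repeated, or if $210\in P$ and one of its copies has a larger entry to its left. Let $\crit(\alpha)$ be the largest critical letter, or $-1$ if there is none. A value $v$ is \emph{free} for $\alpha$ if $\crit(\alpha)<v<\max(\alpha)$ and $v$ does not appear in $\alpha$. Let $P'=P\cup\{00\}$ if $011\in P$, and $P'=P$ otherwise.

\begin{lem}\label{lemSplit}
Let $\alpha\in\I(P)$ be nonempty, and let $\beta$ be a word beginning with its maximum $M>\max(\alpha)$. Then $\alpha\cdot\beta$ avoids $P$ if and only if $\beta$ avoids $P'$ and every letter of $\beta$ is free for $\alpha$ or greater than $\max(\alpha)$. In that case, $\crit(\alpha\cdot\beta)=\max(\crit(\alpha),\crit(\beta))$.
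\end{lem}
\begin{proof}
A letter $v$ common to $\alpha$ and $\beta$ gives the occurrence $(v,M,v)$ of 010. A letter of $\beta$ less than $\crit(\alpha)$ gives a forbidden 110 or 210. A repeated nonzero letter of $\beta$ gives 011. So the conditions are necessary.

Assume they hold, and consider an occurrence of a pattern of $P$ meeting both factors. The factors share no letter, so the pattern is 011, 100, 110 or 210.

If two entries lie in $\alpha$, the pattern is 110 or 210 and its last entry is less than $\crit(\alpha)$, a contradiction. If two entries lie in $\beta$, the pattern is 011, 100 or 210. The first is excluded by $00\in P'$. For the other two, replacing the first entry by $M$ gives an occurrence inside $\beta$.

The last claim holds because no letter is shared, and every entry of $\beta$ less than $M$ already has a larger entry to its left in $\beta$.
\end{proof}

\subsection{Sets with 010}

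Let $\mathfrak a_{n,m,f}$ count the sequences of $\I_n(P)$ with maximum $m$ and $f$ free values. Let $\mathfrak b_{\ell,q,f}$ count the $P'$-avoiding words of length $\ell$ over $[0,q-1]$ which begin with $q-1$ and have $f$ free values. The only sequence that can contribute for $m=0$ is $0^n$.

\begin{prop}\label{propSplit}
For $1\leqslant M<n$,
$$\mathfrak a_{n,M,f'}=\sum_{p=M}^{n-1}\ \sum_{m=0}^{M-1}\ \sum_{f=0}^{m}\mathfrak a_{p,m,f}\,\mathfrak b_{n-p,\,f+M-m,\,f'}.$$
\end{prop}
\begin{proof}
Write the sequence as $\alpha\cdot\beta$, where $\beta$ starts at the first maximum. The inversion sequence condition on $\beta$ is $p=|\alpha|\geqslant M$. If $\alpha$ has maximum $m$ and $f$ free values, Lemma \ref{lemSplit} leaves an alphabet of $f+M-m$ letters for $\beta$. The free values of $\alpha\cdot\beta$ are the letters of this alphabet which exceed $\crit(\beta)$ and are not used by $\beta$.
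\end{proof}

\begin{lem}\label{lemWords}
The numbers $\mathfrak b_{\ell,q,f}$ with $\ell,q\leqslant n$ can be computed with $O(n^6)$ operations.
\end{lem}
\begin{proof}
A \emph{site} is the gap immediately after an entry. It is \emph{active} if the following hold:
\begin{itemize}
\item if $101\in P$, no letter appears on both sides of it;
\item if $110\in P$, the entries to its left are distinct;
\item if $210\in P$, the entries to its left are nondecreasing.
\end{itemize}
Label a word by $\ell$, $q$, $f$, its number $s$ of active sites, and whether it has a critical letter. For $q=1$ the words are constant, and we label them directly. A word over $[0,q]$ arises uniquely from a word over $[0,q-1]$ by adding 1 to each entry and inserting $r\geqslant0$ zeros into sites.

If $r=0$, then $f$ increases by one if there is no critical letter, and is unchanged otherwise. Apart from $q$, nothing else changes.

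Let $r\geqslant1$. To avoid 010, all zeros must go in the same site. To avoid those of 101, 110 and 210 which are in $P$, this site must be active. The remaining patterns require $r\leqslant2$ if $000\in P'$, and $r=1$ if $00\in P'$ or $100\in P'$. These conditions are also sufficient.

The value of $f$ is unchanged. The letter $0$ is critical exactly when $210\in P$, or when $110\in P$ and $r\geqslant2$. If we use the $i$-th active site from the left, the new number of active sites is given by the first applicable line of
$$s'=\begin{cases}
i&\text{if }210\in P,\\
i&\text{if }110,101\in P\text{ and }r\geqslant2,\\
i+1&\text{if }110\in P\text{ and }r\geqslant2,\\
s+1&\text{if }101\in P,\\
s+r&\text{otherwise.}
\end{cases}$$
Indeed, the first $i$ active sites stay active. The pattern 210 excludes all sites after the first zero, 110 excludes all sites after the second zero, and 101 excludes the sites between zeros. There are $O(n^4)$ labels and $O(n^2)$ choices of $(r,i)$.
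\end{proof}

Theorem \ref{A} follows from Theorem \ref{B}, Propositions \ref{propMax} and \ref{propSplit}, and Lemma \ref{lemWords}.

\section{Encoding computations in words}\label{secHard}

\subsection{Method}

From now on we assume $\EXP\neq\PEXP$, and fix $L\in\PEXP\setminus\EXP$. A pattern is \emph{wild} if it satisfies the conclusion of Theorem \ref{C}. A pattern containing a wild pattern is wild, since adding it to $P$ does not change $\I(P)$.

A property of words is \emph{existential} if it amounts to containing one of finitely many patterns. Equivalently, it asserts the existence of a bounded number of entries whose positions and values compare in specified ways. A set of words is \emph{definable} if it is described by a Boolean combination of existential properties.

\begin{lem}\label{lemDef}
Let $S$ be the set of inversion sequences in a definable set, and $S_n$ its subset of length $n$. If $S\subseteq\I(\rho)$ and $|S_n|$ cannot be computed in polynomial time, then $\rho$ is wild.
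\end{lem}
\begin{proof}
The indicator function of $S$ is an integer polynomial in the indicators of finitely many sets $\I(\tau)$. Multiply it by the indicator of $\I(\rho)$ and expand. This writes $|S_n|$ as a fixed integer combination of numbers $|\I_n(P)|$, with $P$ finite and $\rho\in P$.
\end{proof}

We encode $L$ in tilings, and tilings in words. Forbidding patterns does not exclude words with missing pieces, so we cancel those words in pairs. The idea of counting modulo 2, by switching a marker that is only allowed where a computation is incomplete, is due to Garrabrant and Pak \cite{GP15}. Our markers are lengths of runs, which permutation patterns cannot detect.

\subsection{Boards}

Given a finite set $\Theta$ of \emph{tiles}, a \emph{board} consists of integers $N$ and $W$ with $3\leqslant W\leqslant N-2$, and a tile for each \emph{cell} $i\in[1,N]$. We picture the cells in rows of width $W$. A \emph{local condition} is a finite list of forbidden tuples of cells. Each is described by the tiles of its cells and by relations of the forms
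$$i=1,\quad i=N,\quad i'=i+1,\quad 0<i'-i<W,\quad i'-i=W,\quad i'-i>W.$$
Boards satisfying the condition are \emph{valid}, and $T(W)$ is the number of valid boards of width $W$. The next lemma is the usual simulation of a machine by tiles.

\begin{lem}\label{lemBoard}
There is a local condition with the following properties.
\begin{enumerate}
\item In every valid board, $N=W^2$ and the tile of cell $i$ tells whether $i\leqslant W$.
\item The parity of $T(W)$ cannot be computed in time polynomial in $W$, even for those $W$ whose binary expansion has no two adjacent ones.
\end{enumerate}
\end{lem}
\begin{proof}
For a binary string $\xi$, replace each 0 by 10 and each 1 by 100, then append a 1 and $p(|\xi|)$ zeros. Let $W(\xi)$ be the integer with this binary expansion. For a large enough polynomial $p$, there is a nondeterministic machine with one semi-infinite tape which, given $W(\xi)$ in binary, halts in fewer than $W(\xi)-1$ steps and has an odd number of accepting computations exactly when $\xi\in L$.

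Each tile records whether its cell is in the first or last row, in the first or last column, and on the diagonal. Row marks are checked by comparison with cells $1$ and $N$. Column marks are checked in the first row and copied from $i$ to $i+W$. Cell 1 is the only diagonal cell in the first row or column, and any other cell $i$ is diagonal exactly when $i-W-1$ is. Requiring cell $N$ to be diagonal and in the last column forces $N=W^2$.

The tiles have two more tracks. The first holds a binary counter, with its carries and with leading zeros marked as blanks. It decreases by one from each row to the next and equals 1 in the last row, so the first row holds $W$. The second holds the successive configurations of the machine on this input, with the transition chosen at each step. A halting configuration is repeated, and the last row must be accepting.

All these checks involve only neighbouring cells, and a valid board is determined by its computation. Thus $T(W(\xi))$ is odd exactly when $\xi\in L$. Since $W(\xi)\leqslant2^{\mathrm{poly}(|\xi|)}$ and $L\notin\EXP$, the second property follows.
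\end{proof}

\subsection{Frames}

Fix $d\geqslant2$ and a finite set $\Gamma$ of \emph{colours}. Some colours are called \emph{first}, and some others \emph{last}. A \emph{coloured word} is a nonempty word, taken up to order-isomorphism, in which each letter has exactly $d$ copies and carries a colour. Two letters are \emph{consecutive} if no letter of the word lies strictly between them in value.

The \emph{configuration} of a tuple of letters, not necessarily distinct, consists of their relative order, their colours, and the order in which their copies appear. A \emph{rule} forbids the tuples with a given configuration in which some specified pairs are consecutive.

A \emph{frame} is a set $\mathfrak F$ of coloured words with three properties.
\begin{itemize}
\item[(F1)] There are finitely many rules such that a coloured word is in $\mathfrak F$ if and only if it obeys them, its least letter is the unique letter with a first colour, and its greatest letter is the unique letter with a last colour.
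\item[(F2)] Some configurations of triples $(u,v,x)$ with $u<v$ are called \emph{certificates}. In each word of $\mathfrak F$, letters $u<v$ are consecutive if and only if $(u,v,x)$ forms a certificate for some $x$.
\item[(F3)] Each colour $\gamma$ has an index $j=j(\gamma)\in[1,d-1]$. In each word of $\mathfrak F$, the entries between copies $j$ and $j+1$ of a letter of colour $\gamma$ form a nonempty constant factor with no record.
\end{itemize}

Let $c=2d+2|\Gamma|$, fix an injection $z:\Gamma\times\{0,1\}\to[d,c-d]$, and write $j^*=c-d+j+1$. The \emph{expansion} of a word of $\mathfrak F$ is the uncoloured word obtained as follows. For each letter, of colour $\gamma$, replace copy $j$ by $z(\gamma,0)-j+1$ copies, and copy $j+1$ by $j^*-z(\gamma,0)$ copies. Every letter then has $c$ copies.

\begin{lem}\label{lemInv}
Let $\mathfrak F$ be a frame whose words avoid a permutation $\pi$. There is a definable set $\D$ of nonempty $\pi$-avoiding words, with at most $c$ copies of each letter, and an involution of $\D$ such that:
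\begin{enumerate}
\item the involution preserves the length, the set of letters, and the positions and values of the records;
\item its fixed points are the words order-isomorphic to an expansion of a word of $\mathfrak F$.
\end{enumerate}
Moreover, distinct words of $\mathfrak F$ have distinct expansions.
\end{lem}
\begin{proof}
Consider words with at most $c$ copies of each letter. Write $z=z(\gamma,\epsilon)$ and $j=j(\gamma)$. A letter is \emph{marked} by $(\gamma,\epsilon)$ if it has $c$ copies, and some entry between copies $z$ and $z+1$ is less than or equal to an entry located at or before copy $z$. Its colour is then $\gamma$, and its $d$ \emph{principal copies} are those numbered $1,\dots,j$ and $j^*,\dots,c$.

Configurations of marked letters are read from their principal copies, ignoring $\epsilon$. Write $u\to v$ if marked letters $(u,v,x)$ form a certificate for some $x$. Having a given mark, forming a given configuration, and $u\to v$ are all witnessed by boundedly many entries. A marked letter $u$ is \emph{open} if its colour is not last and there is no $v$ with $u\to v$.

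Let $\D$ consist of the words satisfying the following conditions.
\begin{itemize}
\item[(D1)] The word avoids $\pi$, and no letter has more than $c$ copies.
\item[(D2)] If $v$ is marked by $(\gamma,\epsilon)$, the entries different from $v$ between its copies $j$ and $j^*$ are all equal, and all lie between its copies $z$ and $z+1$.
\item[(D3)] Some marked letter has a first colour. A marked letter with a first (respectively last) colour is the least (respectively greatest) letter of the word.
\item[(D4)] If $u\to v$, then no letter, marked or not, lies strictly between $u$ and $v$.
\item[(D5)] The marked letters obey the rules of $\mathfrak F$, with $\to$ in place of consecutiveness.
\item[(D6)] Every letter marked with $\epsilon=1$ is open.
\end{itemize}
The first sentence of (D3) is existential, and a violation of any other requirement is existential. So $\D$ is definable. Since $[d,c-d]\subseteq[j,j^*-1]$, condition (D2) shows that a letter has at most one mark.

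\emph{The involution.} Words with no open letter are fixed. Otherwise, let $v$ be the least open letter, marked by $(\gamma,\epsilon)$. The factor from copy $j$ to copy $j^*$ of $v$ is
$$v^{\,z-j+1}\cdot x^p\cdot v^{\,j^*-z}$$
for some $x\neq v$ and $p\geqslant1$. Replace $z$ by $z(\gamma,1-\epsilon)$ in this expression.

This changes only the lengths of two runs of $v$, and both stay nonempty. Every principal copy stays in the same run. Hence the mark of $v$ becomes $(\gamma,1-\epsilon)$, while all other marks, all configurations, the relation $\to$ and the set of open letters are unchanged. Avoidance of a permutation does not depend on the lengths of runs. So the new word is in $\D$, and the map is an involution.

By the definition of a mark, $x$ is less than $v$ or at most some entry preceding the factor. Thus only the first entry of the factor can be a record, both before and after the change. This proves the first claim.

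\emph{The fixed points.} In a word with no open letter, start at the letter with a first colour and follow $\to$. The letters increase until we reach a last colour. By (D3) and (D4), we have visited every letter. Thus all letters are marked, and $\to$ is exactly consecutiveness. By (D3), (D5) and (F1), the principal copies form a word of $\mathfrak F$. By (D6) every mark has $\epsilon=0$, and by (D2) our word is the expansion.

Conversely, (F3) shows that in an expansion, a letter of colour $\gamma$ has the single mark $(\gamma,0)$ and satisfies (D2). So the coloured word can be recovered from its expansion. By (F2), $\to$ is consecutiveness. The remaining conditions follow, and no letter is open.
\end{proof}

\subsection{Two frames avoiding 210}\label{secH}

For an integer $i$, write $a=i$, $a'=i+1$ and $b=i+W$, and define the \emph{blocks}
$$B_i^0=(b,a,a,b,a,a',b),\qquad B_i^1=(a,b,a,b,a,a',b).$$
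Given $e\in\{0,1\}^{N-W}$, concatenate the blocks $B_i^{e_i}$ for $i=1-W,\dots,N$, with $e_i=0$ for $i\notin[1,N-W]$. Delete all letters outside $[1,N]$, and call the result $H(N,W,e)$.

The entries written $b$ are nondecreasing from left to right, and so are the others. Hence this word avoids 210. Each letter $v$ has seven copies: three in block $v-W$, one in block $v-1$, and three in block $v$.

Given a valid board, colour each letter $v$ by the tile of cell $v$, also recording whether $v=1$ (first) or $v=N$ (last). Let $\mathfrak H$ be the set of coloured words obtained from all valid boards and all $e$. Let $\mathfrak H_0$ be the subset where $e$ is zero.

\begin{lem}\label{lemH}
The sets $\mathfrak H$ and $\mathfrak H_0$ are frames.
\end{lem}
\begin{proof}
The subsequence formed by two letters $u<v$ is of one of four kinds.
\begin{center}
\begin{tabular}{|c|c|l|}
\hline
Kind $\kappa(u,v)$ & $v-u$ & Subsequence\\
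\hline
1 & $\leqslant W-2$ & $u^3\,v^3\,u^4\,v^4$\\
2 & $W-1$ & $u^3\,vvuv\,u^3\,v^4$\\
3 & $W$ & $u^4\,vuuvuv\,v^4$ if $e_u=0$, \ $u^4\,uvuvuv\,v^4$ if $e_u=1$\\
4 & $\geqslant W+1$ & $u^7\,v^7$\\
\hline
\end{tabular}
\end{center}

For (F1), take a coloured word on $[1,N]$. Require every pair of letters to form one of these subsequences, omitting the second form of kind 3 for $\mathfrak H_0$. Require $\kappa(u,v)=\kappa(u+1,v+1)$. Require also that $\kappa(1,2),\dots,\kappa(1,N)$ reads $1,\dots,1,2,3,4,\dots,4$, which can be checked on its two ends and on adjacent terms.

These are finitely many rules. They force the kinds to be as in the table for a unique $W\in[3,N-2]$. A word is determined by its two-letter subsequences, so it is some $H(N,W,e)$. The kinds and colours now express the relations used in a local condition, so validity of the board amounts to finitely many more rules.

For (F2), we have $v=u+1$ if and only if some $x$ satisfies $(\kappa(u,x),\kappa(v,x))=(3,2)$ or $(\kappa(x,u),\kappa(x,v))=(2,3)$. Indeed, since $N=W^2$, one of $u+W$ and $v-W$ lies in $[1,N]$.

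For (F3), take $j=6$ if $v\leqslant W$, and $j=1$ otherwise. The colour tells which case applies. In the first case the factor is the second copy of $v+W$. In the second it consists of one or two copies of $v-W$.
\end{proof}

\subsection{A frame avoiding 1032, 2301 and 2031}

The shape of this frame is suggested by the spirals used by Jel\'inek and Kyn\v cl \cite{JK17} for pattern matching. Take letters $b_1<\dots<b_N<t_N<\dots<t_1$. Let $C_\delta$ be the concatenation, in increasing order of $i\in\mathbb Z$, of the blocks
$$(t_{i+\delta},\,b_i,\,t_{i+\delta},\,b_i,\,b_{i+1},\,t_{i+\delta}),$$
deleting letters whose index is outside $[1,N]$. The word $X(N,W)$ has $C_0$ as its left half and the reverse of $C_W$ as its right half. Each letter has three copies in each half.

Given a valid board, colour $b_i$ by the tile of cell $i$. Colours also record whether a letter is a $b$ or a $t$, and whether its index is $1$ or $N$. Let $\mathfrak X$ be the resulting set of coloured words.

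\begin{lem}\label{lemX}
The set $\mathfrak X$ is a frame, and its words avoid 1032, 2301 and 2031.
\end{lem}
\begin{proof}
For $i<k$, two letters of the same family form $b_i^3b_k^6b_i^3$ or $t_i^3t_k^6t_i^3$. In $C_\delta$, the letters $b=b_i$ and $t=t_k$ form
$$tttbbb,\qquad ttbtbb,\qquad btbtbt,\qquad bbbttt,$$
according as $k-i-\delta$ is less than $-1$, equal to $-1$, equal to $0$, or positive. So their subsequence in $X(N,W)$ has one of seven kinds, numbered 1 to 7, corresponding to
$$k-i\leqslant-2,\quad -1,\quad 0,\quad [1,W-2],\quad W-1,\quad W,\quad \geqslant W+1.$$

For (F1), require the $b$'s to lie below the $t$'s, and the marks for index $N$ to be exactly on the two consecutive letters where the families meet. Require these two letters to have kind 3. Require all two-letter subsequences to be among those above, and the kind of $(b_i,t_k)$ to equal that of $(b_{i+1},t_{k+1})$. Finally, require the kinds of the pairs $(b_1,t_k)$ to read $3,4,\dots,4,5,6,7,\dots,7$, and those of the pairs $(b_i,t_1)$ to read $3,2,1,\dots,1$.

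Kind 3 then occurs only for equal indices, so the families have the same size, and the word is some $X(N,W)$. We can compare $k-i$ with $W$ through the letter $t_k$, which is identified by having kind 3 with $b_k$. So validity of the board is again expressed by rules.

For (F2), the pair $b_i,b_{i+1}$ is certified by its kinds 3 and 2 with $t_i$. The pair $t_{i+1},t_i$ is certified by its kinds 3 and 2 with $b_{i+1}$. The pair $b_N,t_N$ is certified by its colours. For (F3), take $j=1$ for each $t_i$ and $j=2$ for each $b_i$.

We turn to avoidance. The left $b$'s and right $t$'s form a nondecreasing subsequence, and the left $t$'s and right $b$'s form a nonincreasing one. Neither 1032 nor 2301 is a union of an increasing and a decreasing subsequence, so both are avoided.

Let $(x_1,x_2,x_3,x_4)$ be an occurrence of 2031. Then $x_1,x_4$ lie in the nonincreasing subsequence and $x_2,x_3$ in the other. If $x_1$ were a right $b$, then $x_2$ would be a $t$, contradicting $x_2<x_1$. So $x_1$ is a left $t_i$. It follows in turn that $x_3$ is a right $t_k$ with $k<i$, that $x_4$ is a right $b_\ell$, and that $x_2$ is a left $b_h$ with $h<\ell$.

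A copy of $t_i$ precedes one of $b_h$ in $C_0$, so $i\leqslant h$. A copy of $b_\ell$ precedes one of $t_k$ in $C_W$, so $k\geqslant\ell+W-1$. This contradicts $k<i\leqslant h<\ell$.
\end{proof}

\section{The dichotomy}\label{secDich}

We now pass from words to inversion sequences. The difficulty is that one word may be order-isomorphic to many inversion sequences, and this multiplicity must be controlled.

\subsection{The pattern 210}

\begin{prop}\label{prop210}
The pattern 210 is wild.
\end{prop}
\begin{proof}
Apply Lemma \ref{lemInv} to $\mathfrak H$, and let $S\subseteq\I(210)$ be the set of inversion sequences in $\D$. The involution preserves records, so it preserves $S$. Hence $|S_{cW^2}|$ has the parity of its number of fixed points. A fixed point is given by a valid board of width $W$, a vector $e$, and values $0\leqslant\varphi_1<\dots<\varphi_N$ for the letters. The records are the first copies of the letters. So the only constraint is $\varphi_v<p_v$, where $p_v$ is the position of the first copy of $v$ in the expansion.

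The expansion adds $c-7$ copies of $v$ to block $v$ if $v\leqslant W$, and to block $v-W$ otherwise. So the lengths of the expanded blocks depend on neither the tiles nor $e$, and the blocks of index at most 0 are not expanded. Therefore
$$p_v=3(v-1)+1\quad\text{for }v\leqslant W,\qquad p_v=q_v+e_{v-W}\quad\text{for }v>W,$$
where the numbers $p_W<q_{W+1}<\dots<q_N$ depend only on $W$.

Fix the board and $\varphi$, and let $v>W$. The number of allowed values of $e_{v-W}$ is 2 if $\varphi_v<q_v$, is 1 if $\varphi_v=q_v$, and is 0 otherwise. Modulo 2, we may therefore assume $\varphi_v=q_v$ for all $v>W$.

It remains to choose $0\leqslant\varphi_1<\dots<\varphi_W$ with $\varphi_v\leqslant3(v-1)$. Subtracting $v-1$ from $\varphi_v$ gives the nondecreasing sequences with $v$-th term in $[0,2(v-1)]$, which are counted by a Fuss--Catalan number. Thus
$$|S_{cW^2}|\equiv T(W)\cdot\frac1{2W+1}\binom{3W}{W}\pmod 2.$$
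If the binary expansion of $W$ has no two adjacent ones, then adding $W$ to $2W$ involves no carry, so $\binom{3W}W$ is odd by Kummer's theorem. Lemmas \ref{lemBoard} and \ref{lemDef} complete the proof.
\end{proof}

\subsection{Other permutations, and the pattern 0012}

The \emph{core} of a permutation $\rho$ is obtained by deleting its first entry if that entry is 0. Otherwise the core is $\rho$ itself.

\begin{prop}\label{propAnchor}
The pattern 0012 is wild. So is every permutation $\rho$ whose core contains some $\pi\in\{012,1032,1302,2031,2301\}$.
\end{prop}
\begin{proof}
For $\pi\in\{1032,2031,2301\}$, apply Lemma \ref{lemInv} to $\mathfrak X$. For $\pi=1302$, reverse the words of the set obtained for 2031. For $\pi=012$, apply the lemma to $\mathfrak H_0$ and 210, then reverse the order of the letters.

In each case we get a definable set $\D$ of $\pi$-avoiding words. Put $N_W=W^2$ if $\pi=012$, and $N_W=2W^2$ otherwise. Count the words of $\D$ up to order-isomorphism, by length $m$ and number of letters $\nu$. This count has the parity of $T(W)$ if $(m,\nu)=(cN_W,N_W)$ with $W\geqslant3$, and is even otherwise.

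Let $r=c+2$. Let $S^1$ and $S^0$ be the sets of inversion sequences of the following forms, with $w\in\D$:
\begin{align*}
S^1:&\quad 0^k\cdot M^r\cdot w, &&\text{with all letters of $w$ in }[1,M-1],\\
S^0:&\quad (0,1,\dots,k-1)\cdot M^r\cdot w, &&\text{with $M=k$ and all letters of $w$ in }[0,M-1].
\end{align*}
Since $\pi$ does not begin with its maximum, $M^r\cdot w$ avoids $\pi$. An occurrence of $\rho$ in a sequence of $S^1$ would put its core inside $M^r\cdot w$, so $S^1\subseteq\I(\rho)$. An occurrence of 0012 in a sequence of $S^0$ would have its last three entries in $M^r\cdot w$, so $S^0\subseteq\I(0012)$ when $\pi=012$.

To see that Lemma \ref{lemDef} applies, call \emph{anchor} any $r$ equal entries preceded by a smaller entry. Require that an anchor exists, that the entries of every anchor are adjacent, and that all other entries are smaller. The anchor is then unique, so containing a given pattern to its right is an existential property. We can therefore require the part to its right to be in $\D$. For $S^1$, require the entries to its left to be equal, and smaller than those to its right. For $S^0$, require them to be strictly increasing. Among inversion sequences, these conditions describe exactly $S^1$ and $S^0$.

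An order-isomorphism class of words with $\nu$ letters gives $\binom k{\nu+\delta}$ sequences of $S^\delta$ with a prefix of length $k$. Hence
$$|S^\delta_n|\equiv\sum_{W\geqslant3}T(W)\binom{n-r-cN_W}{N_W+\delta}\pmod2,$$
where a binomial coefficient with negative upper argument is zero. For $n=r+(c+1)N_W+\delta$, the coefficient of $T(W)$ is 1 and larger widths do not contribute. A polynomial-time algorithm for $|S_n^\delta|$ would thus give the parities of $T(3),\dots,T(W)$ in turn, contradicting Lemma \ref{lemBoard}.
\end{proof}

\subsection{Patterns of length 3 with a repeated letter}

We use the following result \cite[Theorem 1.4]{GP15}: if $\EXP\neq\PEXP$, there is a finite set $F$ of permutations such that the number $a_m$ of $F$-avoiding permutations of length $m$ cannot be computed in time polynomial in $m$.

\begin{prop}\label{propRep}
The patterns 000, 010, 011, 100, 101 and 110 are wild.
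\end{prop}
\begin{proof}
Let $\rho$ be one of them. Let $\mathcal A$ be the set of nondecreasing 000-avoiding words if $\rho=000$, and the set of constant words otherwise. Let $g$ be the permutation obtained from 1302 by replacing one entry with a block order-isomorphic to a member of $F$. It cannot be cut into two nonempty factors with one entirely above the other.

Let $S$ consist of the inversion sequences $\alpha\cdot g'\cdot w$ such that:
\begin{itemize}
\item $\alpha\in\mathcal A$, $g'$ is order-isomorphic to $g$, and $w$ has distinct letters and avoids $F$;
\item $\alpha$ lies entirely below $g'\cdot w$, and $w$ lies entirely below $g'$.
\end{itemize}
These sequences avoid $\rho$. An occurrence of $g$ must lie within one of the three factors, so $g'$ is the only one. Using it as an anchor, as in the previous proof, we see that $S$ is the set of inversion sequences in a definable set.

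Let $u(n,m)$ count the choices of $\alpha$, $g'$ and the set of letters of $w$, where $|w|=m$ and the total length is $n$. The order of the letters of $w$ does not affect the inversion sequence condition, so
$$|S_n|=\sum_m u(n,m)\,a_m.$$
The numbers $u(n,m)$ can be computed in polynomial time. We count the words $\alpha$ by length and maximum, adding one run at a time. There are polynomially many choices of $g'$, and a binomial coefficient counts the sets of letters of $w$.

Let $n_m$ be the least $n$ with $u(n,m)>0$. With $h=m+|g|$, taking $\alpha=0^h$ or $\alpha=(0,0,\dots,h-1,h-1)$ shows that $n_m\leqslant3h$. Deleting a letter of $w$ shows that $n_m<n_{m+1}$. So $|S_{n_m}|$ and $a_0,\dots,a_{m-1}$ determine $a_m$. A polynomial-time algorithm for $|S_n|$ would give one for $a_m$, and Lemma \ref{lemDef} applies.
\end{proof}

\subsection{All patterns}

\begin{proof}[Proof of Theorem \ref{C}]
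Let $\rho$ be a pattern which is not wild. By Propositions \ref{prop210}, \ref{propAnchor} and \ref{propRep}, it avoids 0012 and every pattern of $R$.

Suppose $\rho$ has a repeated letter. Since $\rho$ avoids 000, 011, 101 and 110, this letter is 0, it has two copies, and no other letter is repeated. Since $\rho$ avoids 010 and 100, it begins with 00. The remaining entries are decreasing because 0012 is avoided, and there are at most two of them because 210 is avoided. So $\rho$ is contained in 0021.

Suppose $\rho$ is a permutation. Its core avoids 210, and by Proposition \ref{propAnchor} it also avoids 012, 1032, 1302, 2031 and 2301. The last four are the only permutations of length 4 avoiding both 012 and 210. So the core has length at most 3, and is contained in one of 021, 102, 120, 201. Hence $\rho$ is contained in one of 0132, 0213, 0231, 0312.
\end{proof}

The sets produced by Theorem \ref{C} contain very long patterns, so it remains open whether every set of patterns of length 4 can be solved in polynomial time. We also do not know whether the assumption $\EXP\neq\PEXP$ can be weakened to one about exact counting.

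\end{document}
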